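\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}
\newcommand{\sweep}{\mathrm{Sweep}}
\newcommand{\sumsearch}{\mathrm{SumSearch}}
\newcommand{\graphflow}{\mathrm{GraphFlow}}
\newcommand{\eqmcost}{\mathrm{EqMCost}}
\newcommand{\low}{\mathrm{Low}}
\newcommand{\high}{\mathrm{High}}

\title{Equilibrium Computation in Atomic Splittable Routing Games\\ on Parallel Edges by Guessing One Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that equilibria of atomic splittable routing games with convex costs on parallel edges can be computed efficiently. Bhaskar and Lolakapuri compute them with one nested binary search per player, in time exponential in the number of players. We show that it is enough to search for the \emph{sum} of the players' marginal costs. Given a guess for the sum, one pass over the players produces all the marginal costs, and these reveal whether the guess was too high or too low. For $n$ players and $m$ edges we obtain an $\epsilon$-equilibrium in time $O(mn\log^2(n\Psi/\epsilon))$, where $\Psi$ bounds the input data. The same argument covers exact and finite-precision computation, with no analysis of error propagation. One of our lemmas also gives a brief proof that the original nested search is correct.
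\end{abstract}

\section{Introduction}

In an atomic splittable routing game (ASRG), finitely many players share a congested network, and each divides a fixed demand among paths so as to minimize its own cost. With affine costs, an equilibrium minimizes a convex potential~\cite{CCS}. With general convex costs this method is unavailable, even when the network consists of parallel edges.

The main theorem of Bhaskar and Lolakapuri~\cite[Section~3]{BL} concerns this case. It says that a recursive binary search finds the marginal costs of the $n$ players at equilibrium, and hence the equilibrium flow. In finite precision, their algorithm computes an $\epsilon$-equilibrium on $m$ edges in time $O(mn^2\log^n(n\Psi/\epsilon))$, where $\Psi$ bounds the demands and the cost functions. The proof studies the map from marginal costs to demands, solves partial systems by a limiting process, and then follows the rounding errors through $n$ levels of recursion. From this they derive a second algorithm, exponential in $m$.

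\paragraph{Our Contribution.}
We prove the theorem with a simpler algorithm, which runs in time $O(mn\log^2(n\Psi/\epsilon))$ under the same assumptions (Theorem~\ref{thm:main}). This removes the exponential dependence from both of their algorithms.\footnote{The formal bound in~\cite[Appendix~A.1]{BL} has one more logarithmic factor than the summary quoted above. Our bound is within the formal one for every $n$, and within the summary for $n\ge2$.}

The proof has two ideas. First, once the sum of the marginal costs is fixed, the equilibrium conditions become triangular. They can be solved one player at a time, in order of increasing demand. Second, a wrong guess for the sum makes the flow miss its assumed value in the same direction on every edge. A comparison with the true equilibrium then tells us which way to move. This comparison uses only signs, so it applies unchanged to rounded values, and we never need to know how a rounding error affects later steps.

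Section~\ref{sec:nested} uses the same comparison to prove the theorem in its original wording, as a statement about the nested search. The only outside facts in our correctness proofs are the existence of an equilibrium and, in Section~\ref{sec:nested}, the Poincar\'e--Miranda theorem. We do not address the separate NP-hardness result of~\cite{BL} for general networks.

\paragraph{Related Work.}
The use of marginal costs as unknowns, and formula~\eqref{eq:induced} below, are taken from~\cite{BL}. Orda, Rom and Shimkin~\cite{ORS} proved that the equilibrium on parallel edges is unique and that the players' supports are nested according to demand; see also~\cite{BFHH}. Nesting suggests the order in which we process the players. Our Lemma~\ref{lem:compare} adapts the exchange argument behind these uniqueness proofs and behind the monotonicity lemma of~\cite{BL}. It is a comparison principle of the kind known for $M$-functions~\cite{Rheinboldt}. Reducing an equilibrium problem to one aggregate is classical for Cournot markets~\cite{SY}, and a scalar reduction appears alongside nested supports in a recent study of a proportional-allocation game~\cite{SGM}. We have not found the search over the sum of marginal costs in earlier work.

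The closest recent result is due to Hajiaghayi and Mahdavi~\cite[Theorem~1.2]{HM}. They give a polynomial-time algorithm for network Cournot games with explicitly given polynomial prices and costs of total production. A routing game on parallel edges becomes such a market if prices are a large constant minus the edge costs. Their theorem thus already yields polynomial time for polynomial edge costs, even player-specific ones. Their algorithm repeatedly adjusts one marginal charge per firm, and its analysis bounds both the decrease of a residual per update and the accuracy needed in each market. We require the players to share the cost functions. In return, these functions need not be polynomials, and our convergence argument is the halving of an interval.

For player-specific affine costs, exact polynomial-time algorithms are known on parallel edges~\cite{HT} and on polymatroids~\cite{Harks}, while general networks are PPAD-complete~\cite{KW}. For player-specific convex costs, Harks and Timmermans~\cite{HTconvex} give a pseudo-polynomial algorithm.

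\section{Preliminaries}\label{sec:prelim}

The network is a set $E$ of $m$ parallel edges. The players have demands $v_1\ge\dots\ge v_n>0$ with sum $V$. A flow $f$ assigns an amount $f_e^i\ge0$ to each player $i$ and edge $e$. We write $f_e=\sum_i f_e^i$ and $|f^i|=\sum_e f_e^i$, and call $f$ \emph{feasible} if $|f^i|=v_i$ for all $i$. Player $i$ pays $\sum_e f_e^i\,l_e(f_e)$, so its marginal cost on $e$ is
\[
L_e^i(f)=l_e(f_e)+f_e^i\,l_e'(f_e).
\]

Our assumptions are those of~\cite{BL}. Each $l_e$ is nonnegative, increasing, convex and continuously differentiable on $[0,\infty)$. We are given $\Psi\ge V$ such that $l_e$, $l_e'$, $l_e''$ and $1/l_e'$ are at most $\Psi$ on $[0,V]$. It follows that $\Psi\ge1$, and that $l_e'$ is nondecreasing and at least $1/\Psi$ everywhere. Running times count arithmetic operations and evaluations of $l_e$ and $l_e'$.

\begin{definition}
A feasible flow $f$ is an \emph{$\epsilon$-equilibrium} if $f_e^i>0$ implies $L_e^i(f)\le L_{e'}^i(f)+\epsilon$ for every edge $e'$.
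\end{definition}

Each player's cost is convex in its own flow, so the $0$-equilibria are exactly the Nash equilibria. By Rosen's theorem~\cite{Rosen}, a game has a pure equilibrium if its strategy sets are nonempty, compact and convex, and each cost is continuous and is convex in the player's own strategy. Fix an equilibrium $f_*$, and let
\[
M_*^i=\min_e L_e^i(f_*),\qquad S_*=\sum_i M_*^i .
\]
Since $0\le M_*^i\le\Psi+V\Psi$, we have $S_*\in[0,2n\Psi^2]$.

\begin{definition}
Given nonnegative \emph{assumed loads} $x=(x_e)_{e\in E}$ and nonnegative marginal costs $M=(M^1,\dots,M^n)$, the flow \emph{induced} by $(x,M)$ is
\begin{equation}\label{eq:induced}
f_e^i=\frac{(M^i-l_e(x_e))^+}{l_e'(x_e)},\qquad\text{where } a^+=\max\{a,0\}.
\end{equation}
\end{definition}

Equivalently, $f$ is the flow that satisfies
\begin{equation}\label{eq:kkt}
l_e(x_e)+f_e^i\,l_e'(x_e)\ \ge\ M^i,\qquad\text{with equality if } f_e^i>0 .
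\end{equation}
Thus a feasible induced flow is an equilibrium if $f_e=x_e$ on all edges. Conversely, an equilibrium is induced by its own loads and marginal costs.

To compare $f_e$ with $x_e$, define
\[
H_e^M(z)=z\,l_e'(z)+\sum_i\min\{M^i,l_e(z)\}.
\]
This function of $z\ge0$ is continuous, strictly increasing, and at least $z/\Psi$. Summing~\eqref{eq:induced} over the players and using $(a-b)^+=a-\min\{a,b\}$ gives
\begin{equation}\label{eq:key}
l_e'(x_e)\,(f_e-x_e)\ =\ \sum_i M^i-H_e^M(x_e).
\end{equation}

\section{An Algorithm with Complexity Polynomial in the Number of Players and Edges}\label{sec:algo}

Here is the plan. By~\eqref{eq:key}, the equilibrium load of $e$ is the point where $H_e^{M_*}$ reaches $S_*$. Now $H_e^M(z)$ does not change if we replace by $\infty$ every $M^i$ that exceeds $l_e(z)$. So if we know the sum, we can find the load on an edge without knowing the marginal costs of the players who use it. We therefore guess the sum, set all marginal costs to $\infty$, and fill them in from smallest to largest. At the end we check whether they add up to the guess.

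The following lemma is what lets us interpret the outcome.

\begin{lemma}\label{lem:compare}
Let $f$ be induced by $(x,M)$ and $g$ by $(y,N)$, with $f_e\ge x_e$ and $g_e\le y_e$ on every edge. Suppose that each player $i$ satisfies either $M^i\le N^i$, or both $|f^i|\le|g^i|$ and $|g^i|>0$. Then $M\le N$ in every coordinate.
\end{lemma}

\begin{proof}
Suppose that $P=\{i:M^i>N^i\}$ is nonempty. The right side of~\eqref{eq:induced} is nonincreasing in $x_e$. It is nondecreasing in $M^i$, and strictly increasing where it is positive. Fix an edge $e$.
\begin{itemize}
\item If $x_e\le y_e$, then $f_e^i\ge g_e^i$ for all $i\in P$, with strict inequality when $g_e^i>0$.
\item If $x_e>y_e$, then $f_e^i\le g_e^i$ for all $i\notin P$, whereas $f_e\ge x_e>y_e\ge g_e$.
\end{itemize}
In both cases $\sum_{i\in P}f_e^i\ge\sum_{i\in P}g_e^i$, and the inequality is strict if $g_e^i>0$ for some $i\in P$. This happens on at least one edge, since $|g^i|>0$ for $i\in P$. Summing over the edges gives $\sum_{i\in P}|f^i|>\sum_{i\in P}|g^i|$, contrary to the hypothesis.
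\end{proof}

For the rest of this section we replace each $l_e$ beyond $V$ by its tangent at $V$, which does not change the game. Then $l_e$ and $l_e'$ are $\Psi$-Lipschitz on $[0,\infty)$, and $H_e^M$ is Lipschitz with constant $\Psi+V\Psi+n\Psi\le3n\Psi^2$. Given the target accuracy $\epsilon\in[0,1/2]$, put
\[
\eta=\frac{\epsilon}{8\Psi^3},\qquad \delta=\frac{\eta}{3n\Psi^2}.
\]
Assumed loads are chosen from the grid $X=\{0,\delta,2\delta,\dots\}$ if $\epsilon>0$, and from $X=[0,\infty)$ if $\epsilon=0$.

\begin{algorithm}[ht]
\caption{$\sweep(S)$}\label{alg:sweep}
\begin{algorithmic}[1]
\Require A guess $S\ge0$ for the sum of the marginal costs
\Ensure Assumed loads $x$ and marginal costs $M$
\State $M\gets(\infty,\dots,\infty)$, and $x_e\gets\min\{z\in X: H_e^M(z)\ge S\}$ for each edge $e$
\For{$k=n,n-1,\dots,1$}
  \State $M^k\gets$ the solution $\mu$ of $\ \sum_e(\mu-l_e(x_e))^+/l_e'(x_e)=v_k$ \label{line:fill}
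  \State $x_e\gets\min\{z\in X: H_e^M(z)\ge S\}$ for each edge $e$ \label{line:load}
\EndFor
\State \Return $(x,M)$
\end{algorithmic}
\end{algorithm}

The sum in Line~\ref{line:fill} is continuous in $\mu$. It is zero up to $\min_e l_e(x_e)$, and from there increases strictly and without bound. Hence the solution exists, and is unique and positive. The next lemma shows that later iterations do not disturb a player who has been routed.

\begin{lemma}\label{lem:sweep}
$\sweep(S)$ returns a pair $(x,M)$ that induces a feasible flow, and $M^1\ge\dots\ge M^n$.
\end{lemma}

\begin{proof}
Say that player $k$ \emph{uses} $e$ if $l_e(x_e)<M^k$ just after $M^k$ is set. Lowering $M^k$ from $\infty$ can only lower $H_e^M$, so Line~\ref{line:load} never decreases a load. If $k$ uses $e$, then $H_e^M$ is unchanged on $[0,x_e]$, so Line~\ref{line:load} leaves $x_e$ as it was.

It follows that Line~\ref{line:load} changes none of the terms $(M^k-l_e(x_e))^+/l_e'(x_e)$: positive terms keep their load, and zero terms stay zero. If $k>1$, the sum in Line~\ref{line:fill} of the next iteration therefore equals $v_k\le v_{k-1}$ at $\mu=M^k$. Hence $M^{k-1}\ge M^k$, and player $k-1$ uses every edge that $k$ uses.

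By induction, the load of an edge used by $k$ never changes again. The other loads can only grow. So the final flow of player $k$ is the one computed in iteration $k$, and it has value $v_k$.
\end{proof}

The main algorithm is a binary search on the guess.

\begin{algorithm}[ht]
\caption{$\sumsearch(\epsilon)$}\label{alg:search}
\begin{algorithmic}[1]
\State $\low\gets0$, $\high\gets2n\Psi^2$
\Loop
  \State $S\gets(\low+\high)/2$, \ $(x,M)\gets\sweep(S)$, \ $T\gets\sum_iM^i$
  \State \textbf{if} $|T-S|\le\eta$ \textbf{then} \Return $M$ and the flow induced by $(x,M)$
  \State \textbf{if} $T<S$ \textbf{then} $\high\gets S$ \textbf{else} $\low\gets S$
\EndLoop
\end{algorithmic}
\end{algorithm}

For $\epsilon=0$ we follow~\cite{BL} in allowing binary search to infinite precision. That is, a search that does not stop returns the outcome for the limit of its guesses.

\begin{theorem}\label{thm:main}
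For $0<\epsilon\le1/2$, $\sumsearch(\epsilon)$ returns an $\epsilon$-equilibrium in time
\[
O\bigl(mn\log^2(n\Psi/\epsilon)\bigr).
\]
For $\epsilon=0$, it returns the marginal costs $M_*$ and the equilibrium $f_*$.
\end{theorem}

The theorem follows from the next lemma: either $T$ lies between the guess and the true sum, or we are done.

\begin{lemma}\label{lem:sign}
Let $(x,M)=\sweep(S)$, let $f$ be the induced flow, and let $T=\sum_iM^i$.
\begin{enumerate}
\item If $T<S$, then $S_*\le T$.
\item If $T>S+\eta$, then $T\le S_*$.
\item If $|T-S|\le\eta$, then $|f_e-x_e|\le2\Psi\eta$ on every edge, and $f$ is an $\epsilon$-equilibrium.
\end{enumerate}
\end{lemma}

\begin{proof}
By the last execution of Line~\ref{line:load} of $\sweep$, we have $H_e^M(x_e)\ge S$. If $x_e>0$, then minimality of $x_e$ and the Lipschitz bound also give $H_e^M(x_e)\le S+\eta$. So by~\eqref{eq:key}, on every edge,
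\begin{equation}\label{eq:sandwich}
\min\{0,\ T-S-\eta\}\ \le\ l_e'(x_e)\,(f_e-x_e)\ \le\ T-S,
\end{equation}
where the $0$ covers the case $x_e=0$. Both $f$ and $f_*$ are feasible, the former by Lemma~\ref{lem:sweep}, and $f_*$ is induced by its own loads and $M_*$.

If $T<S$, then $f_e\le x_e$ on every edge, and Lemma~\ref{lem:compare} applied to $(f_*,f)$ gives $M_*\le M$. If $T>S+\eta$, then $f_e\ge x_e$ on every edge, and Lemma~\ref{lem:compare} applied to $(f,f_*)$ gives $M\le M_*$. Summing over the players proves the first two statements.

If $|T-S|\le\eta$, then~\eqref{eq:sandwich} gives $|f_e-x_e|\le2\Psi\eta$. Hence $L_e^i(f)$ differs from the left side of~\eqref{eq:kkt} by at most $(\Psi+V\Psi)\cdot2\Psi\eta\le\epsilon/2$. Player $i$ thus has marginal cost at least $M^i-\epsilon/2$ on every edge, and at most $M^i+\epsilon/2$ on every edge where $f_e^i>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
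By Lemma~\ref{lem:sign}, a flow returned by the loop is an $\epsilon$-equilibrium. In an iteration that does not return, $T$ lies between $S$ and $S_*$. So the update keeps $S_*$ in $[\low,\high]$, and moreover $|S-S_*|\ge|S-T|>\eta$. For $\epsilon>0$ the search must therefore stop once $\high-\low\le\eta$, which takes $O(\log(n\Psi/\epsilon))$ iterations. The cost of an iteration is bounded below.

For $\epsilon=0$, either the search stops with $T=S$, or its guesses converge to $S_*$. At $S=S_*$ the first two statements of Lemma~\ref{lem:sign} again force $T=S$. In both cases $f_e=x_e$ on every edge by the third statement, so Lemma~\ref{lem:compare} applies in both directions and gives $M=M_*$. Finally, by~\eqref{eq:key}, $x_e$ and the load of $f_*$ on $e$ both solve $H_e^{M_*}(z)=S_*$. They are therefore equal, and $f=f_*$.
\end{proof}

Since $f_*$ was an arbitrary equilibrium, this also shows that the equilibrium is unique.

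\paragraph{Implementation and Complexity.}
It remains to show that for $\epsilon>0$, a call to $\sweep$ takes time $O(mn\log(n\Psi/\epsilon))$.

Each load is found by binary search on the grid. Since $H_e^M(z)\ge z/\Psi$ and $S\le2n\Psi^2$, the answer is at most $2n\Psi^3+\delta$, so $O(\log(n\Psi/\epsilon))$ evaluations of $H_e^M$ suffice. Initially $H_e^M(z)=z\,l_e'(z)+n\,l_e(z)$. In iteration $k$ we skip the edges used by player $k$, whose loads do not change. On any other edge we search only over $z\ge x_e$. There $l_e(z)\ge M^k\ge\dots\ge M^n$, and so
\[
H_e^M(z)=z\,l_e'(z)+(k-1)\,l_e(z)+\sum_{i\ge k}M^i .
\]
With a running sum, each evaluation takes constant time.

Line~\ref{line:fill} is a piecewise linear equation with the $m$ breakpoints $l_e(x_e)$, and is solved exactly in time $O(m)$ by the standard method~\cite{Brucker}. We evaluate the sum at the median of the remaining breakpoints, found in linear time~\cite{BFPRT}. This places half of them on a known side of the solution, and their terms are then dropped or merged into a single linear term. Adding up over the $n$ iterations gives the stated bound.

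The numbers involved stay short, because each $M^k$ is computed from $v_k$ and the values of $l_e$ and $l_e'$ at grid points alone. If the data are rational and these functions can be evaluated exactly in polynomial time, the algorithm is therefore polynomial in the bit model as well.

\section{Correctness of the Nested Binary Search}\label{sec:nested}

This section is not needed for Theorem~\ref{thm:main}. It proves the statement that Bhaskar and Lolakapuri make about their own algorithm. We use the original cost functions on $[0,\infty)$; Lemma~\ref{lem:compare} holds for them as written.

For $M\ge0$ we have $H_e^M(0)\le\sum_iM^i$, so the equation $H_e^M(z)=\sum_iM^i$ has a unique solution $x_e(M)$. Let $\graphflow(M)$ be the flow induced by $(x(M),M)$, and let $w_i(M)$ be the value of player $i$'s flow in it. By~\eqref{eq:key} this flow has loads $x(M)$, so it is an equilibrium for the demands $w(M)$. It is the flow computed by the routine of the same name in~\cite{BL}, which solves the equation by trying each possible number of players on the edge. Let $\Lambda$ be the common marginal cost at equilibrium when every player has demand $V$, so that $w_i(\Lambda,\dots,\Lambda)=V$.

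The procedure $\eqmcost_k$ receives $M^1,\dots,M^{k-1}$ and runs a binary search for $M^k$ in $[0,\Lambda]$, to infinite precision. For each guess it obtains $M^{k+1},\dots,M^n$ from $\eqmcost_{k+1}$, if $k<n$. It stops if $w_k(M)=v_k$, keeps the lower half of the interval if $w_k(M)>v_k$, and keeps the upper half otherwise.

\begin{theorem}[\cite{BL}]\label{thm:nested}
For any $M^1,\dots,M^{k-1}\in[0,\Lambda]$, the procedure $\eqmcost_k$ completes them to a vector $M$ with $w_i(M)=v_i$ for all $i\ge k$. In particular, $\graphflow$ maps the output of $\eqmcost_1$ to the equilibrium for the demands $v_1,\dots,v_n$.
\end{theorem}

\begin{proof}
We first show that a completion exists. The load $x_e(M)$ is the zero of
\[
z\,l_e'(z)-\sum_i(M^i-l_e(z))^+,
\]
which is continuous in $(z,M)$, strictly increasing in $z$, and nonincreasing in $M$. So $x_e(M)$ is continuous and nondecreasing in $M$. By~\eqref{eq:induced}, $w_i$ is continuous on $[0,\Lambda]^n$, equals $0$ when $M^i=0$, and is at least $w_i(\Lambda,\dots,\Lambda)\ge v_i$ when $M^i=\Lambda$.

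The Poincar\'e--Miranda theorem~\cite{Kulpa} states that a continuous map from a box in $\mathbb R^d$ to $\mathbb R^d$ has a zero if, for each $i$, its $i$th component is nonpositive on the lower $i$th face and nonnegative on the upper one. Applied to $(w_i-v_i)_{i\ge k}$, it gives a vector $N\in[0,\Lambda]^n$ that extends the input and has $w_i(N)=v_i$ for all $i\ge k$.

We now use downward induction on $k$. For any guess $M^k$, the resulting vector $M$ has $M^i=N^i$ for $i<k$, and $w_i(M)=v_i=w_i(N)$ for $i>k$. Apply Lemma~\ref{lem:compare} to $\graphflow(M)$ and $\graphflow(N)$. If $w_k(M)\le v_k$ it gives $M\le N$, and if $w_k(M)\ge v_k$ it gives $N\le M$. Hence $N^k$ never leaves the search interval, and the search can stop only with $M=N$. If it does not stop, the guesses converge to $N^k$. For the guess $M^k=N^k$, the lemma applies in both directions and again gives $M=N$.
\end{proof}

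\end{document}
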